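\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\newtheorem{proABC}[thmABC]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\Iw}[1]{\F_p[[#1]]}
\newcommand{\pres}[2]{\langle #1\mid #2\rangle}

\begin{document}

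\title{Realising quadratic algebras as the cohomology of pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which algebras occur as the $\F_p$-cohomology of a pro-$p$ group. In cohomological dimension two there is almost no constraint: an algebra of top degree two occurs as soon as one non-zero class of degree one has an annihilator of dimension at least three in degree one. In particular, a pro-$p$ group of cohomological dimension two with quadratic cohomology need not be mild, and it may have $d$ generators and $5d^2/16$ relations. When the initial forms of the relations define a Koszul algebra, we give a criterion for quadraticity that involves only the cubic syzygies. It shows that a generalised right-angled Artin pro-$p$ group is quadratic if and only if it is torsion-free. These results settle several questions of Quadrelli, Snopce and Vannacci.
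\end{abstract}

\maketitle

\section{Introduction}

\subsection{Galois-theoretic motivation}
A pro-$p$ group $G$ is called \emph{quadratic} if $H^\bullet(G,\F_p)$ is generated in degree $1$ and has defining relations in degree $2$. By the theorem of Rost and Voevodsky, the maximal pro-$p$ Galois group of a field containing a primitive $p$-th root of unity is quadratic. Positselski's conjecture \cite{pos} predicts that its cohomology is even Koszul. It is therefore natural to ask how much quadraticity alone says about a group, and which quadratic algebras come from groups.

Quadrelli, Snopce and Vannacci \cite{QSV} studied quadratic pro-$p$ groups as a class in its own right. Their main sources of examples are uniform groups, the mild groups of Labute \cite{lab}, and a new family, the $p$-RAAGs. All the quadratic groups in these three families have Koszul cohomology. Their work leaves two basic questions open.
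\begin{itemize}
\item[(1)] Is every finitely presented quadratic pro-$p$ group of cohomological dimension $2$ mild?
\item[(2)] Is every torsion-free $p$-RAAG quadratic?
\end{itemize}
Min\'a\v{c}, Pasini, Quadrelli and T\^an \cite{MPQT} showed that the answer to (1) is yes when the cohomology is Koszul. The answer to (2) is shown in \cite{QSV} to be yes for triangle-free graphs, for non-degenerate chordal graphs, and for some small graphs.

\subsection{Main results}
By an \emph{algebra of top degree two} we mean a finite-dimensional graded algebra $A_\bullet=\F_p\oplus A_1\oplus A_2$ in which $\alpha^2=0$ for all $\alpha\in A_1$. Giving one amounts to giving an arbitrary linear map $\Lambda_2(A_1)\to A_2$. Our first theorem realises such algebras under a very weak hypothesis.

\begin{thmABC}\label{thm:real}
Let $A_\bullet$ be an algebra of top degree two. Suppose that there are linearly independent $\chi,\alpha,\beta\in A_1$ with $\chi\alpha=\chi\beta=0$. Then $H^\bullet(G,\F_p)\cong A_\bullet$ for some finitely presented pro-$p$ group $G$.
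\end{thmABC}

In particular, every algebra of top degree two with $\dim A_1\geq2$ is realised after adjoining a single generator whose products are all zero. Some hypothesis is needed, even for quadratic algebras (see Remark~\ref{rem:needed}).

A mild quadratic group satisfies $\rr(G)\leq\dd(G)^2/4$, where $\dd(G)$ and $\rr(G)$ are the minimal numbers of generators and of relations. This inequality is what gives access to the Golod--Shafarevich method in \cite{QSV}. Theorem~\ref{thm:real} shows that it fails for quadratic groups of cohomological dimension $2$, and that the answer to (1) is no.

\begin{corABC}\label{cor:nonmild}
Let $p$ be any prime.
\begin{itemize}
\item[(a)] For every $n\geq3$ there is a quadratic pro-$p$ group $G$ with $\cd(G)=2$, $\dd(G)=4n$ and $\rr(G)=5n^2$.
\item[(b)] There is a quadratic pro-$p$ group $G$ with $\cd(G)=2$ and $\dd(G)=\rr(G)=5$ such that the graded group algebra $\gr\Iw{G}$ is not quadratic.
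\end{itemize}
None of these groups is mild, and none has Koszul cohomology.
\end{corABC}

Theorem~\ref{thm:real} comes from a statement about presentations: their syzygies can be destroyed by changing the relators arbitrarily far down the Zassenhaus filtration $(F_{(k)})_{k\geq1}$.

\begin{thmABC}\label{thm:deform}
Let $F$ be a finitely generated free pro-$p$ group and let $r_1,\ldots,r_m\in F_{(2)}$. Suppose that $\pres{F}{r_1,\ldots,r_m}$ maps onto the free pro-$p$ product $(C_p\times C_p)\ast\Z_p$. Then for every $k\geq3$ there are $\tau_1,\ldots,\tau_m\in\gamma_k(F)\leq F_{(k)}$ such that
\[G=\pres{F}{r_1\tau_1,\ldots,r_m\tau_m}\]
satisfies $\cd(G)\leq2$ and $\rr(G)=m$.
\end{thmABC}

For example, let $Q$ be any finitely presented pro-$p$ group that is not pro-cyclic. Then $Q\ast\Z_p$ is a limit of groups of cohomological dimension at most $2$ with the same numbers of generators and relations, even if $Q$ is finite (Corollary~\ref{cor:limit}). Modifying relators by long words is an idea familiar from the construction of Rips \cite{rips}. The test for asphericity that we use is the pro-$p$ form of a lemma of Strebel \cite{strebel}.

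The opposite behaviour occurs when the initial forms of the relators define a Koszul algebra. It is then enough to lift the cubic syzygies, and this can be checked on small sub-presentations (Theorem~\ref{thm:pbw} and Corollary~\ref{cor:local}). This is a version for complete local algebras of the Poincar\'e--Birkhoff--Witt theorem of Braverman and Gaitsgory \cite{BG} and of Polishchuk and Positselski \cite[Ch.~5]{PP}. It answers (2) for all graphs. The definitions are recalled in Section~\ref{sec:raag}.

\begin{thmABC}\label{thm:raag}
Let $\Gamma$ be a $p$-graph and $G_\Gamma$ the associated $p$-RAAG. The following are equivalent.
\begin{itemize}
\item[(i)] $G_\Gamma$ is quadratic.
\item[(ii)] $G_\Gamma$ is torsion-free.
\item[(iii)] For every triangle $\Delta$ of $\Gamma$, the group $G_\Delta$ is uniform.
\item[(iv)] $\gr\Iw{G_\Gamma}$ is the partially commutative polynomial algebra of the underlying graph.
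\end{itemize}
These conditions hold whenever $G_\Gamma$ is non-degenerate. If they hold, then $\gr\Iw{G_\Gamma}$ is Koszul, $\cd(G_\Gamma)$ is the largest size of a clique, and the $p$-RAAG of every full subgraph embeds in $G_\Gamma$.
\end{thmABC}

The main conjecture of \cite{QSV} is a Tits alternative: a finitely generated quadratic pro-$p$ group should be uniform or contain a non-abelian free pro-$p$ subgroup. \emph{This conjecture is neither proved nor disproved here.} Section~\ref{sec:free} explains how our examples bear on it.

\subsection{The prime \texorpdfstring{$2$}{2}}
The results above hold for $p=2$. As in \cite{QSV}, the labels of a $2$-graph lie in $4\Z_2$, so that all classes of degree $1$ have square zero. Finite groups can be quadratic only for $p=2$, and the following statement about them was expected in \cite{QSV}. It is a quick consequence of the Evens--Venkov theorem and may well be known to experts.

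\begin{proABC}\label{prop:finite}
A finite $2$-group is quadratic if and only if it is elementary abelian.
\end{proABC}

\subsection{Structure of the article}
Section~\ref{sec:prelim} fixes the notation and contains the proof of Proposition~\ref{prop:finite}. Theorem~\ref{thm:deform} is proved in Section~\ref{sec:deform}. Theorem~\ref{thm:real} and Corollary~\ref{cor:nonmild} are deduced from it in Section~\ref{sec:real}. Section~\ref{sec:pbw} treats presentations with Koszul initial forms, and Section~\ref{sec:raag} applies this to prove Theorem~\ref{thm:raag}. Section~\ref{sec:free} is about free subgroups.

\section{Preliminaries}\label{sec:prelim}

Subgroups and ideals are closed, and generation is meant topologically. We write $[a,b]=aba^{-1}b^{-1}$ and $H^\bullet(G)=H^\bullet(G,\F_p)$. The terms of the lower central series are denoted by $\gamma_k$.

\subsection{Quadratic algebras}
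Let $V$ be a finite-dimensional $\F_p$-vector space and $W\subseteq V\otimes V$. Put
\[U=T(V)/(W),\qquad U^!=T(V^*)/(W^\perp),\qquad W_3=(W\otimes V)\cap(V\otimes W).\]
Then $W_3$ is dual to the degree $3$ part of $U^!$.

The algebra $U$ is \emph{Koszul} if $\Ext^i_U(\F_p,\F_p)$ is concentrated in weight $i$ for all $i$. In that case \cite[Ch.~2]{PP}:
\begin{itemize}
\item $\Ext_U(\F_p,\F_p)=U^!$, and $U^!$ is Koszul;
\item the Hilbert series satisfy $h_U(T)\,h_{U^!}(-T)=1$;
\item the Koszul complex is exact, in particular its part
\begin{equation}\label{eq:koszul}
U\otimes W_3\longrightarrow U\otimes W\longrightarrow U\otimes V.
\end{equation}
\end{itemize}

\subsection{Presentations}
Let $F$ be free pro-$p$ on $x_1,\ldots,x_d$. We identify $\Iw{F}$ with $\F_p\langle\!\langle X_1,\ldots,X_d\rangle\!\rangle$ via $x_j=1+X_j$, and write $\m$ for its augmentation ideal. Thus $F_{(k)}=F\cap(1+\m^k)$. The Fox derivatives are defined by
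\[f-1=\sum_j\frac{\partial f}{\partial x_j}X_j.\]

Let $G=\pres{F}{r_1,\ldots,r_m}$ with all $r_i\in F_{(2)}$. Right multiplication by the matrix $J=(\partial r_i/\partial x_j)$ gives an exact sequence of left modules
\begin{equation}\label{eq:lyndon}
\Iw{G}^m\xrightarrow{\ J\ }\Iw{G}^d\longrightarrow\Iw{G}\longrightarrow\F_p\longrightarrow0
\end{equation}
(see \cite[\S~V.6]{NSW}). The entries of $J$ lie in the augmentation ideal. So if $J$ is injective, then \eqref{eq:lyndon} is a minimal free resolution, and $\cd(G)\leq2$ and $\rr(G)=\dim H^2(G)=m$.

We also need the description of cup products \cite[Prop.~3.9.13]{NSW}. Suppose that $\rr(G)=m$ and that
\[r_h\equiv\prod_{i<j}[x_i,x_j]^{a_{ij}^h}\pmod{\gamma_3(F)}\qquad(1\leq h\leq m).\]
Let $\alpha_1,\ldots,\alpha_d\in H^1(G)$ be dual to the $x_i$. Then $H^2(G)$ has a basis $\eta_1,\ldots,\eta_m$ such that
\begin{equation}\label{eq:cup}
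\alpha_i^2=0,\qquad\alpha_i\alpha_j=\sum_ha_{ij}^h\eta_h\quad(i<j).
\end{equation}

\subsection{The graded group algebra}
We write $\gr\Iw{G}$ for the graded algebra defined by the powers of the augmentation ideal $I_G$.

Put $V=\m/\m^2$, and suppose that the images $q_i$ of the elements $r_i-1$ in $\m^2/\m^3=V\otimes V$ are linearly independent. We then say that the presentation has \emph{quadratic initial forms}, and we set
\[W=\langle q_1,\ldots,q_m\rangle,\qquad U=T(V)/(W).\]
There is a natural surjection $U\to\gr\Iw{G}$, which is bijective in degrees at most $2$. As in \cite{QSV}, the group is \emph{mild} if
\begin{equation}\label{eq:mild}
h_U(T)=\frac1{1-dT+mT^2}.
\end{equation}

The next lemma records the standard consequences of the May spectral sequence (cf.\ \cite{PV} and \cite[\S~5.1]{SW}).

\begin{lemma}\label{lem:may}
Let $G$ be a finitely generated pro-$p$ group and put $B=\gr\Iw{G}$.
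\begin{itemize}
\item[(a)] If $B$ is Koszul, then $H^\bullet(G)\cong B^!$ as algebras.
\item[(b)] If $\Ext_B(\F_p,\F_p)$ is finite-dimensional, then it has the same Euler characteristic as $H^\bullet(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Filter the continuous functions $G\to\F_p$ by the annihilators of the powers of $I_G$. This induces an increasing, exhaustive and multiplicative filtration of the cochain algebra of $G$, which is bounded below. The associated graded algebra is the cobar construction of $B$. We obtain a multiplicative spectral sequence from $\Ext_B(\F_p,\F_p)$ to $H^\bullet(G)$, whose differentials raise the degree by one and lower the weight. This gives (b).

If $B$ is Koszul, every class has weight equal to its degree. Then all differentials vanish and there is no extension problem, which gives (a).
\end{proof}

\subsection{Finite groups}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:finite}}]
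The cohomology of an elementary abelian $2$-group is a polynomial algebra on classes of degree $1$, so it is quadratic.

Conversely, let $G$ be a finite $2$-group whose cohomology is generated in degree $1$. Suppose that $\Phi(G)$ contains a subgroup $Z$ of order $2$. Every class of degree $1$ restricts to zero on $Z$, and hence so does every class of positive degree. But $H^\bullet(Z)$ is infinite-dimensional, and it is a finitely generated $H^\bullet(G)$-module by \cite{evens}. This contradiction shows that $\Phi(G)=1$.
\end{proof}

\section{Deforming presentations}\label{sec:deform}

Injectivity of $J$ can be tested in any quotient group. For discrete groups, statements of this kind go back to Strebel \cite{strebel}.

\begin{lemma}\label{lem:strebel}
Let $K$ be a normal subgroup of a pro-$p$ group $G$, put $Q=G/K$, and let $J$ be an $m\times d$ matrix over $\Iw{G}$. If right multiplication by $J$ is injective on $\Iw{Q}^m$, then it is injective on $\Iw{G}^m$.
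\end{lemma}

\begin{proof}
Put $\mathfrak k_n=I_K^n\,\Iw{G}$. These are two-sided ideals with $\bigcap_n\mathfrak k_n=0$. The algebra $\Iw{G}$ is a free profinite left $\Iw{K}$-module. Hence, as right modules,
\[\mathfrak k_n/\mathfrak k_{n+1}\cong(I_K^n/I_K^{n+1})\mathbin{\widehat\otimes}_{\Iw{K}}\Iw{G}\cong(I_K^n/I_K^{n+1})\mathbin{\widehat\otimes}_{\F_p}\Iw{Q}.\]
The last module is a direct product of copies of $\Iw{Q}$. So $J$ is injective on $(\mathfrak k_n/\mathfrak k_{n+1})^{\oplus m}$ for every $n$. If $\lambda J=0$, then by induction all entries of $\lambda$ lie in every $\mathfrak k_n$. Thus $\lambda=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:deform}}]
Write
\[\overline G=\langle x\rangle\ast\pres{y,z}{y^p,\,z^p,\,[y,z]},\]
and let $F\to\overline G$ be a surjection that kills every $r_i$. Lift $x,y,z$ to elements of $F$, denoted by the same letters. The kernel of $F\to\overline G$ maps onto the kernel of $F/\Phi(F)\to\overline G/\Phi(\overline G)$. We can therefore complete $x,y,z$ to a basis of $F$ by elements that die in $\overline G$. We compute Fox derivatives in this basis.

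\medskip\noindent\emph{Step 1: a derivation that kills the relators.}
Let $Q=\langle x\rangle\ast\pres{y}{y^p}$, and let $\pi\colon F\to Q$ kill all basis elements other than $x$ and $y$. Put $X=x-1$ and $Y=y-1$. Then
\[\Iw{Q}=\F_p\langle\!\langle X,Y\rangle\!\rangle/(Y^p).\]
Call a word in $X$ and $Y$ \emph{admissible} if it does not contain $Y^p$. The admissible words form a topological basis of $\Iw{Q}$.

Consider the left module $M=\Iw{Q}/\Iw{Q}Y$, with generator $e$. It has a topological basis consisting of the elements $we$, where $w$ is admissible and does not end in $Y$. Define a crossed homomorphism
\[D\colon F\longrightarrow M,\qquad D(f)=\frac{\partial f}{\partial z}\,e.\]
Thus $D(z)=e$, and $D$ vanishes on the other basis elements. We have
\[D(y^p)=0,\qquad D(z^p)=pe=0,\qquad D([y,z])=Ye=0.\]
So the homomorphism $(D,\pi)\colon F\to M\rtimes Q$ factors through $\overline G$. It follows that $\pi(r_i)=1$ and $D(r_i)=0$ for all $i$.

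\medskip\noindent\emph{Step 2: the new relators.}
Define $z_0=z$ and $z_{n+1}=[x,z_n]$, and put
\[\tau_i=[x,[y,z_{k+i}]]\in\gamma_k(F)\qquad(1\leq i\leq m).\]
For $u\in\{x,y\}$ and $w\in\ker\pi$ we have $D([u,w])=(u-1)D(w)$. Therefore $\pi(r_i\tau_i)=1$ and
\begin{equation}\label{eq:tails}
D(r_i\tau_i)=D(r_i)+D(\tau_i)=XYX^{k+i}e.
\end{equation}
In particular $Q$ is a quotient of $G=\pres{F}{r_1\tau_1,\ldots,r_m\tau_m}$.

\medskip\noindent\emph{Step 3: independence.}
Let $J$ be the Jacobian matrix of this presentation of $G$. Suppose that $\lambda=(\lambda_1,\ldots,\lambda_m)\in\Iw{Q}^m$ satisfies $\lambda J=0$. Looking at the column of $z$ and using \eqref{eq:tails}, we find
\[\sum_{i=1}^m\lambda_i\,XYX^{k+i}e=0.\]
If $u$ is an admissible word, then $uXYX^{k+i}$ is admissible and ends in $X$. This word determines $i$, through the length of its final power of $X$, and hence it also determines $u$. So the elements $uXYX^{k+i}e$ are distinct members of the basis of $M$, and all $\lambda_i$ are zero.

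By Lemma~\ref{lem:strebel}, $J$ is injective over $\Iw{G}$. Hence \eqref{eq:lyndon} is a minimal resolution, and the theorem follows.
\end{proof}

\begin{coro}\label{cor:limit}
Let $Q_0$ be a finitely presented pro-$p$ group that is not pro-cyclic, and let $k\geq3$. There is a pro-$p$ group $G$ that maps onto $Q_0$ and satisfies
\[\cd(G)\leq2,\qquad\dd(G)=\dd(Q_0)+1,\qquad\rr(G)=\rr(Q_0),\]
\[G/G_{(k)}\cong(Q_0\ast\Z_p)/(Q_0\ast\Z_p)_{(k)}.\]
\end{coro}

\begin{proof}
Take a minimal presentation $\pres{F_0}{r_1,\ldots,r_m}$ of $Q_0$ and put $F=F_0\ast\langle x\rangle$. Since $Q_0$ maps onto $C_p\times C_p$, the proof above applies with this $x$ and with the other basis elements in $F_0$. The $\tau_i$ lie in $F_{(k)}$ and in the normal closure of $x$. This gives the isomorphism and the surjection onto $Q_0$.
\end{proof}

\begin{remark}
The additional generator cannot be dispensed with. Let $p$ be odd and suppose that $G/G_{(3)}\cong C_p^3$. Then $G$ is powerful on three generators. It either has torsion or is uniform of dimension $3$, so $\cd(G)\geq3$.
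\end{remark}

\section{Quadratic groups of cohomological dimension two}\label{sec:real}

\subsection{Realisation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:real}}]
Extend $\alpha_1=\chi$, $\alpha_2=\alpha$, $\alpha_3=\beta$ to a basis $\alpha_1,\ldots,\alpha_d$ of $A_1$. Choose a basis $\eta_1,\ldots,\eta_m$ of $A_2$, and write
\[\alpha_i\alpha_j=\sum_ha_{ij}^h\eta_h,\qquad 0\leq a_{ij}^h<p,\quad i<j.\]
In the free pro-$p$ group on $x_1,\ldots,x_d$ put $r_h=\prod_{i<j}[x_i,x_j]^{a_{ij}^h}$.

By hypothesis $a_{12}^h=a_{13}^h=0$ for all $h$. Send $x_1$ to a generator of $\Z_p$, send $x_2,x_3$ to a basis of $C_p\times C_p$, and send the other generators to $1$. The resulting surjection onto $(C_p\times C_p)\ast\Z_p$ kills every $r_h$.

Let $G$ be the group given by Theorem~\ref{thm:deform} for some $k\geq3$. Then $H^n(G)=0$ for $n\geq3$, and $\dim H^2(G)=m$. The relators of $G$ agree with the $r_h$ modulo $\gamma_3(F)$. So \eqref{eq:cup} gives $H^\bullet(G)\cong A_\bullet$.
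\end{proof}

\subsection{Groups that are not mild}
We now need quadratic algebras that vanish in degree $3$ and are large in degree $2$.

\begin{example}\label{ex:An}
For $n\geq1$, let $A(n)$ be the quotient of the exterior algebra on $a_i,b_i,c_i,e_i$ ($1\leq i\leq n$) by the relations
\[a_ia_j=b_ib_j=c_ic_j=e_ie_j=0,\qquad a_ie_j=b_ic_j\qquad(1\leq i,j\leq n).\]
This is a quadratic algebra with $\dim A(n)_1=4n$ and $\dim A(n)_2=6n^2-n^2=5n^2$.

A cubic monomial in which a letter is repeated is zero. The remaining ones vanish as well:
\begin{align*}
a_ib_lc_j&=a_ia_le_j=0, & a_ib_le_j&=-b_lb_ic_j=0,\\
a_ic_le_j&=-c_lb_ic_j=0, & b_ic_je_l&=a_ie_je_l=0.
\end{align*}
Hence $A(n)$ has top degree two.
\end{example}

\begin{lemma}\label{lem:negative}
If $d^2<4m$, then the series $1/(1-dT+mT^2)$ has a negative coefficient.
\end{lemma}

\begin{proof}
The reciprocal roots are $\rho e^{\pm i\theta}$ with $\rho>0$ and $0<\theta<\pi$. The coefficient of $T^j$ is $\rho^j\sin((j+1)\theta)/\sin\theta$, which is negative for some $j$.
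\end{proof}

The dual of $A(1)$ is the enveloping algebra of the $5$-dimensional Heisenberg Lie algebra $\mathfrak h$. Indeed, call the dual generators $a,b,c,e$. The dual relations say that $[a,e]=\pm[b,c]$ and that the other four brackets vanish. The element $[a,e]$ is central, because $b$ and $c$ commute with $a$ and $e$.

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:nonmild}}]
We begin with a general remark. Suppose that $H^\bullet(G)=A_\bullet$ is quadratic of top degree two, with $d=\dim A_1$ and $m=\dim A_2$. By \eqref{eq:cup}, the presentation of $G$ constructed above has quadratic initial forms and $U=A^!$. If $A_\bullet$ is Koszul, then $h_U(T)=1/h_A(-T)$, which is \eqref{eq:mild}. So in both parts it suffices to show that \eqref{eq:mild} fails.

(a) For $n\geq3$, Theorem~\ref{thm:real} applies to $A(n)$ with $(\chi,\alpha,\beta)=(a_1,a_2,a_3)$. It gives a quadratic group with $\cd(G)=2$, $d=4n$ and $m=5n^2$. Since $d^2=16n^2<4m$, Lemma~\ref{lem:negative} shows that \eqref{eq:mild} is impossible.

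(b) Let $A_\bullet$ be obtained from $A(1)$ by adjoining a generator $\chi$ of degree $1$ with $\chi A_1=0$. It is quadratic with Hilbert series $1+5T+5T^2$, and Theorem~\ref{thm:real} gives a group $G$ with $H^\bullet(G)\cong A_\bullet$.

Here $U$ is the free product of $U(\mathfrak h)$ and a polynomial algebra in one variable. Thus
\[\frac1{h_U(T)}=\frac1{h_{U(\mathfrak h)}(T)}-T.\]
Equation \eqref{eq:mild} would give $h_{U(\mathfrak h)}(T)=1/(1-4T+5T^2)$, contrary to Lemma~\ref{lem:negative}.

Finally, suppose that $\gr\Iw{G}$ were quadratic. It agrees with $U$ in degrees at most $2$, so it would equal $U$. The $\Ext$-algebras of the two free factors of $U$ are finite-dimensional with Euler characteristic $0$. Hence $\Ext_U(\F_p,\F_p)$ is finite-dimensional with Euler characteristic $0+0-1=-1$. But $H^\bullet(G)$ has Euler characteristic $1-5+5=1$, which contradicts Lemma~\ref{lem:may}(b).
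\end{proof}

\begin{remark}\label{rem:needed}
For odd $p$, the quadratic algebra $A(1)$ is not the cohomology of a pro-$p$ group. If it were $H^\bullet(G)$, then $\gr\Iw{G}$ would be a quotient of $U(\mathfrak h)$. The graded Lie algebra of the Zassenhaus filtration would be nilpotent, so $G$ would be $p$-adic analytic \cite[Ch.~11]{DDMS}. A quadratic analytic pro-$p$ group is uniform \cite{QSV}, and its cohomology is therefore an exterior algebra, which $A(1)$ is not. So the single extra generator in Corollary~\ref{cor:nonmild}(b) turns an algebra that cannot be realised into one that can.
\end{remark}

\section{Presentations with Koszul initial forms}\label{sec:pbw}

Let $G=\pres{F}{r_1,\ldots,r_m}$ be a presentation with quadratic initial forms, and let $q_i$, $W$ and $U$ be as in Section~\ref{sec:prelim}. Put $f_i=r_i-1$. We regard $V$ as the span of the $X_j$.

For $n\geq2$, let $I_n\subseteq\m^n$ be the closed span of the elements $uf_iv$, where $u$ and $v$ are monomials of total length at least $n-2$. Thus $I=I_2$ is the kernel of $\Iw{F}\to\Iw{G}$. Put
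\[E_n=\bigoplus_{a+b=n-2}V^{\otimes a}\otimes W\otimes V^{\otimes b},\]
and define linear maps $\mu\colon E_n\to V^{\otimes n}$ and $\ell\colon E_n\to I_n$ by
\[\mu(u\otimes q_i\otimes v)=uq_iv,\qquad\ell(u\otimes q_i\otimes v)=uf_iv.\]
Then $\ell(s)\equiv\mu(s)$ modulo $\m^{n+1}$, and $I_n=\ell(E_n)+I_{n+1}$.

The elements of $S_n=\ker(\mu\colon E_n\to V^{\otimes n})$ are the \emph{syzygies} of degree $n$. We have $S_2=0$ and $S_3\cong W_3$. A syzygy $s\in S_n$ \emph{lifts} if $\ell(s)\in I_{n+1}$.

\begin{lemma}\label{lem:lift}
The map $U\to\gr\Iw{G}$ is an isomorphism if and only if every syzygy lifts.
\end{lemma}

\begin{proof}
Suppose that every syzygy lifts, and let $0\neq f\in I$. Choose $n$ maximal with $f\in I_n$, and write $f\equiv\ell(s)$ modulo $I_{n+1}$ with $s\in E_n$. If $\mu(s)=0$, then $f\in I_{n+1}$, against the choice of $n$. So the initial form of $f$ is $\mu(s)$, which lies in $(W)$. This proves that $U\to\gr\Iw{G}$ is injective.

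Conversely, suppose that it is injective. Every element of $I\cap\m^n$ is then congruent modulo $\m^{n+1}$ to an element of $\ell(E_n)$. Iterating and passing to the limit gives $I\cap\m^n=I_n$. Hence $\ell(S_n)\subseteq I\cap\m^{n+1}=I_{n+1}$.
\end{proof}

Call a syzygy \emph{trivial} if it has the form
\[u\otimes q_i\otimes vq_jw-uq_iv\otimes q_j\otimes w\]
with monomials $u,v,w$. Trivial syzygies always lift, because
\[f_ivq_j-q_ivf_j=f_iv(q_j-f_j)-(q_i-f_i)vf_j\]
and $q_i-f_i$, $q_j-f_j$ lie in $\m^3$.

\begin{lemma}\label{lem:span}
If $U$ is Koszul, then $S_n$ is spanned by the trivial syzygies and the spaces $V^{\otimes a}\otimes S_3\otimes V^{\otimes b}$ with $a+b=n-3$.
\end{lemma}

\begin{proof}
We use induction on $n\geq3$. Let $s\in S_n$, and let $s'\in V^{\otimes(n-2)}\otimes W$ be its last component. The other components are sent by $\mu$ into $(W)_{n-1}\otimes V$. So the class of $s'$ in $U_{n-2}\otimes W$ maps to zero in $U_{n-1}\otimes V$.

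By the exactness of \eqref{eq:koszul}, this class comes from $U_{n-3}\otimes W_3$. After subtracting an element of $V^{\otimes(n-3)}\otimes S_3$ from $s$, we may therefore assume that $s'\in(W)_{n-2}\otimes W$. After subtracting trivial syzygies, we may assume that $s'=0$. Then $s\in S_{n-1}\otimes V$, and the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{thm:pbw}
Suppose that $U$ is Koszul. Then $U\to\gr\Iw{G}$ is an isomorphism if and only if every syzygy of degree $3$ lifts. In that case $H^\bullet(G)\cong U^!$, and $G$ is quadratic.
\end{theorem}

\begin{proof}
If $s\in S_3$ lifts, then so does $u\otimes s\otimes v$ for all monomials $u,v$. The first assertion now follows from Lemmas~\ref{lem:lift} and~\ref{lem:span}. The second is Lemma~\ref{lem:may}(a).
\end{proof}

A \emph{sub-presentation} consists of some of the generators, together with some of the relators that involve only those generators. We mark the objects attached to it with a prime. Clearly $W_3'\subseteq W_3$ and $I_4'\subseteq I_4$.

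\begin{coro}\label{cor:local}
Suppose that $U$ is Koszul, and that $W_3$ is spanned by the spaces $W_3'$ of sub-presentations for which $U'\to\gr\Iw{G'}$ is an isomorphism. Then $\gr\Iw{G}\cong U$ and $H^\bullet(G)\cong U^!$.
\end{coro}

\begin{proof}
By Lemma~\ref{lem:lift}, the cubic syzygies of these sub-presentations lift. They span $S_3$, so Theorem~\ref{thm:pbw} applies.
\end{proof}

The corollary does not assume that the groups $G'$ embed in $G$. This is why the properness of pro-$p$ amalgams, which is the main obstacle in the approach of \cite{QSV}, plays no role below.

\section{Generalised $p$-RAAGs}\label{sec:raag}

We recall the definitions from \cite{QSV}. Put $\mathbf p=p$ if $p$ is odd and $\mathbf p=4$ if $p=2$. A \emph{$p$-graph} $\Gamma$ is a finite simple graph with vertices $x_1,\ldots,x_d$, in which every edge $(x_i,x_j)$ is oriented and carries a label $(\lambda_{ij},\nu_{ij})\in\mathbf p\Z_p\times\mathbf p\Z_p$. Its \emph{$p$-RAAG} is
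\[G_\Gamma=\big\langle x_1,\ldots,x_d\ \big|\ [x_i,x_j]=x_i^{\lambda_{ij}}x_j^{\nu_{ij}}\text{ for each edge }(x_i,x_j)\big\rangle.\]
The convention for commutators is immaterial in what follows. The group $G_\Gamma$ is \emph{non-degenerate} if labelled edges can be added to $\Gamma$ so that the resulting $p$-RAAG is uniform.

Since $\mathbf p\geq3$, the right-hand sides of the relations lie in $F_{(3)}$. So the presentation has quadratic initial forms $\pm(X_iX_j-X_jX_i)$. The algebra $U=U_\Gamma$ is the partially commutative polynomial algebra in which $X_i$ and $X_j$ commute when $x_i$ and $x_j$ are adjacent. It is Koszul by a theorem of Fr\"oberg \cite{froberg}.

The dual $U_\Gamma^!$ is the exterior algebra modulo the products of non-adjacent vertices, so it has a basis indexed by the cliques of $\Gamma$. In particular, $W_3$ has a basis consisting of the alternating tensors
\begin{equation}\label{eq:triangle}
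\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,X_{i_{\sigma(1)}}\otimes X_{i_{\sigma(2)}}\otimes X_{i_{\sigma(3)}},
\end{equation}
one for each triangle $\{x_{i_1},x_{i_2},x_{i_3}\}$.

\begin{lemma}\label{lem:triangle}
Let $\Delta$ be a triangle of $\Gamma$. Suppose that there is a homomorphism from $G_\Gamma$ to a torsion-free pro-$p$ group $L$ under which the vertices of $\Delta$ are linearly independent in $L/\Phi(L)$. Then $G_\Delta$ is uniform of dimension $3$.
\end{lemma}

\begin{proof}
The defining relations show that $G_\Delta/G_\Delta^{\mathbf p}$ is abelian, so $G_\Delta$ is powerful. Its image $H$ in $L$ is powerful and torsion-free, hence uniform \cite[Thm.~4.5]{DDMS}. By hypothesis $\dd(H)=3$.

Let $P_n$ denote the lower $p$-series. We have $|H:P_{n+1}(H)|=p^{3n}$. Since $G_\Delta$ is powerful on three generators, $|G_\Delta:P_{n+1}(G_\Delta)|\leq p^{3n}$. So the surjection $G_\Delta\to H$ is an isomorphism modulo every term of the lower $p$-series. It is therefore an isomorphism.
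\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:raag}}]
(i)$\Rightarrow$(ii). The classes of degree $1$ have square zero by \eqref{eq:cup}. If they generate the cohomology, then $H^{d+1}(G_\Gamma)=0$. So $\cd(G_\Gamma)$ is finite, and $G_\Gamma$ is torsion-free.

(ii)$\Rightarrow$(iii). Apply Lemma~\ref{lem:triangle} with $L=G_\Gamma$.

(iii)$\Rightarrow$(iv). Let $\Delta$ be a triangle. The uniform group $G_\Delta$ has dimension $3$, so $\gr\Iw{G_\Delta}$ is a polynomial algebra in three variables \cite[Thm.~7.24]{DDMS}. Thus $U_\Delta\to\gr\Iw{G_\Delta}$ is an isomorphism. The tensors \eqref{eq:triangle} span $W_3$, and each belongs to the sub-presentation of its triangle. Corollary~\ref{cor:local} gives $\gr\Iw{G_\Gamma}\cong U_\Gamma$.

(iv)$\Rightarrow$(i). Since $U_\Gamma$ is Koszul, Lemma~\ref{lem:may}(a) gives $H^\bullet(G_\Gamma)\cong U_\Gamma^!$, which is quadratic.

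If $G_\Gamma$ is non-degenerate, it maps to a uniform $p$-RAAG $L$ on the same vertices. Lemma~\ref{lem:triangle} then gives (iii).

Suppose finally that the conditions hold. Then $\gr\Iw{G_\Gamma}=U_\Gamma$ is Koszul. The top degree of $U_\Gamma^!$ is the largest size of a clique, and this is $\cd(G_\Gamma)$.

A full subgraph $\Gamma'$ inherits (iii), so $\gr\Iw{G_{\Gamma'}}=U_{\Gamma'}$. The map $U_{\Gamma'}\to U_\Gamma$ is injective, since killing the other variables gives a left inverse. Hence $\Iw{G_{\Gamma'}}\to\Iw{G_\Gamma}$ is injective, and so is $G_{\Gamma'}\to G_\Gamma$.
\end{proof}

\section{Non-abelian free subgroups}\label{sec:free}

The groups constructed in Section~\ref{sec:deform} map onto $C_p\ast\Z_p$. This group has a non-abelian free subgroup of index $p$, and free pro-$p$ subgroups lift along surjections. So all the groups of Corollary~\ref{cor:nonmild} satisfy the Tits alternative conjectured in \cite{QSV}. The groups of Theorem~\ref{thm:raag} satisfy it by \cite{QSV}.

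The examples do show that the conjecture cannot be reduced to mild groups, even in cohomological dimension $2$. Nor can it be deduced there from the inequality $\rr(G)\leq\dd(G)^2/4$.

A weaker bound survives. Let $H^\bullet(G)=\Lambda_\bullet(H^1(G))/(\Omega)$ be quadratic with $\cd(G)=2$, and put $d=\dd(G)$. The map $\Omega\otimes H^1(G)\to\Lambda_3(H^1(G))$ is onto, so $\dim\Omega\geq(d-1)(d-2)/6$. Therefore
\[\rr(G)=\binom d2-\dim\Omega\leq\frac{d^2-1}{3}.\]
By Corollary~\ref{cor:nonmild}(a), the best asymptotic constant lies between $5/16$ and $1/3$.

\begin{ques}
Is the supremum of $\rr(G)/\dd(G)^2$ over such groups equal to $1/3$?
\end{ques}

\begin{ques}
Is every Koszul quotient of a finite-dimensional exterior algebra over $\F_p$ the cohomology of a pro-$p$ group?
\end{ques}

\end{document}
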